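\documentclass[11pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}[lem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\half}{\R^{1+d}_+}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{A short proof of M\'etivier's Lax-Mizohata theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of a theorem of G.~M\'etivier, proved again by K.~Ndoumajoud and B.~Texier: if the principal symbol of a fully nonlinear first-order system has a non-real eigenvalue at the initial time, and if $1+d/2<s\le\sigma<2s-1-d/2$, then some datum in $H^\sigma(\R^d)$ has no local $H^s$ solution. The proof uses Taylor's formula at one point, one integration by parts, and the Fourier transform for an operator with constant coefficients. It needs no pseudo-differential or para-differential calculus. The datum is a smooth map plus a multiple of $|x-x^0|^\beta$, and solutions are ruled out in a H\"older class that contains the Sobolev class.
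\end{abstract}

\section{Introduction}

This note is about the local solvability of
\begin{equation}\label{eq:ivp}
\left\{\begin{aligned}
\p_t u+F(t,x,u,\p_x u)&=0,\\
u_{|t=0}&=u_{in},
\end{aligned}\right.
\end{equation}
for an unknown $u(t,x)\in\R^N$, with $t\ge0$ and $x\in\R^d$. We take $F=F(t,x,u,v)$, where $v=(v_1,\dots,v_d)\in(\R^N)^d$, to be $\R^N$-valued and $C^\infty$ near a point $(0,x^0,u^0,v^0)$. The principal symbol frozen at that point is the real matrix
\begin{equation}\label{eq:A}
A(\xi):=\sum_{1\le j\le d}\xi_j\,\p_{v_j}F(0,x^0,u^0,v^0),\qquad \xi\in\R^d.
\end{equation}

Suppose that some $A(\xi^0)$ has a non-real eigenvalue. Theorem~\ref{th:main} states that, for $s>1+d/2$ and $s\le\sigma<2s-1-d/2$, there are data in $H^\sigma$ for which \eqref{eq:ivp} has no local $H^s$ solution. We deduce it from Theorem~\ref{th:point}, which states that a singularity $|x-x^0|^\beta$ in the datum, placed along a suitable vector, is incompatible with $C^{1+\theta}$ regularity of the solution when $1<\beta<1+2\theta$.

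For linear equations, the necessity of hyperbolicity goes back to P.~Lax \cite{Lax} and S.~Mizohata \cite{Mi}. Theorem~\ref{th:main} is due to G.~M\'etivier \cite[Section~4]{Me}. He obtains it from a constraint on the polarized $H^\sigma$ wave front set of the datum, within the para-differential theory of microlocal regularity of J.-M.~Bony \cite{Bo} and M.~Sabl\'e-Tougeron \cite{ST}. K.~Ndoumajoud and B.~Texier \cite{NT} gave a second, detailed proof. They paralinearize the system, split it with regularized spectral projectors, bound the resulting flows by G\r{a}rding's inequality, and iterate Duhamel's formula. The proof given here uses none of these steps and no result from these papers.

\section{Assumption and results}

\subsection{Non-existence of Sobolev solutions}

Our only hypothesis on the system is the following.

\begin{ass}\label{ass:ell}
There is a unit vector $\xi^0\in\R^d$ such that $A(\xi^0)$ has an eigenvalue $\lambda\notin\R$.
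\end{ass}

Nothing is required of the multiplicity of $\lambda$, of its Jordan structure, or of the other eigenvalues.

\begin{theo}\label{th:main}
Let Assumption~{\rm\ref{ass:ell}} hold, and let
\[
1+d/2<s\le\sigma<2s-1-d/2 .
\]
Then there is a datum $u_{in}\in H^\sigma(\R^d)$ such that, whatever the time $T>0$ and the ball $B$ with center $x^0$, problem \eqref{eq:ivp} has no solution in $C^0([0,T],H^s(B))$.
\end{theo}

This is M\'etivier's theorem in the form of \cite[Theorem~1]{NT}. It is proved in Section~\ref{sec:sobolev}.

\subsection{Data with one singular point}

Let $\theta=m+\mu$, where $m\ge0$ is an integer and $0<\mu<1$. By a \emph{local solution of class $C^{1+\theta}_x$} we mean a $C^1$ solution $u$ of \eqref{eq:ivp} on $[0,T]\times\bar B$, for some $T>0$ and some ball $B$ with center $x^0$, whose derivatives $\p_x^\alpha u$, $|\alpha|\le m+1$, are continuous in $(t,x)$ and $\mu$-H\"older in $x$, uniformly in $t$.

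\begin{theo}\label{th:point}
Let Assumption~{\rm\ref{ass:ell}} hold, let $r\in\CC^N$ be an eigenvector of $A(\xi^0)$ for $\lambda$, and put $b=\re r$. Let $\theta>0$ and $\beta$ be non-integers with
\[
1<\beta<1+2\theta .
\]
Suppose that, near $x^0$,
\[
u_{in}(x)=h(x)+|x-x^0|^\beta\,b,
\]
where $h$ is smooth, $h(x^0)=u^0$ and $\p_xh(x^0)=v^0$. Then \eqref{eq:ivp} has no local solution of class $C^{1+\theta}_x$.
\end{theo}

The proof occupies Section~\ref{sec:point}. Since $r$ can be rescaled, the singular term may be as small as we wish.

\subsection{Remarks}

The argument is a comparison of two powers. At distance $\e$ from $(0,x^0)$, the pair $(u,\p_xu)$ differs from a polynomial by $O(\e^\theta)$. Linearizing $F$ about this polynomial gives a linear system with \emph{smooth} coefficients, up to an error $O(\e^{2\theta})$. The non-real eigenvalue provides approximate solutions of the transposed system which are concentrated at scale $\e$, in time as well as in space, and which annihilate polynomials. Against these, the datum contributes a non-zero multiple of $\e^\beta$, and the error contributes $O(\e^{1+2\theta})$. The bound $\sigma<2s-1-d/2$ is the condition $\beta<1+2\theta$ in Sobolev terms.

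The ingredients are classical. Asymptotic solutions were brought to this subject by Lax \cite{Lax}, and dilations about a point were used by V.~Ivrii and V.~Petkov \cite{IP}. Disproving solvability with approximate solutions of the transposed equation is L.~H\"ormander's method \cite{Ho}; M\'etivier \cite[Section~2]{Me} uses a related integral identity for complex scalar equations with analytic coefficients. Measuring regularity at one point by approximation with polynomials comes from A.~Calder\'on and A.~Zygmund \cite{CZ}, and detecting it with test functions whose moments vanish is standard in wavelet theory \cite{Ja}. Exponential weights that avoid the spectrum are used as in S.~Agmon and L.~Nirenberg \cite{AN}. The doubling of $\theta$ is a pointwise counterpart of the gain in Bony's paralinearization \cite{Bo}. What we have not seen elsewhere is the observation that a datum singular at one point reaches the whole range of Theorem~\ref{th:main}, so that Taylor's formula at that point can replace paralinearization.

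We do not recover M\'etivier's description of the wave front set of general data. Nor do we treat the transition from hyperbolicity to ellipticity, which is studied in \cite{LMX,LNT} and in \cite[Section~4]{NT}.

\section{One singular point: proof of Theorem \ref{th:point}}\label{sec:point}

Suppose that $u$ is a local solution of class $C^{1+\theta}_x$. We translate $x^0$ to the origin and write
\[
z=(t,x),\qquad \half=\{t\ge0\},\qquad \p_j=\p_{x_j},\qquad V=(u,\p_xu).
\]
Since $\beta>1$, we have $V(0)=(u^0,v^0)$. After shrinking $T$ and $B$, the point $(z,V(z))$ stays in a compact convex set near which $F$ is smooth. Replacing $(\lambda,r)$ by $(\bar\lambda,\bar r)$ does not change $b$, so we may assume $\im\lambda<0$.

The dot denotes the \emph{bilinear} product on $\CC^N$, and $\hat\phi(t,\xi)=\int e^{-ix\cdot\xi}\phi(t,x)\,dx$ is the Fourier transform in $x$ alone. Constants in $\lesssim$ and $O(\cdot)$ may depend on $u$, but not on $z$ or on the parameter $\e$ introduced below.

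\subsection{Taylor expansion of the solution}

The equation converts regularity in $x$ into regularity in $t$.

\begin{lem}\label{lem:taylor}
There is a polynomial $p$ such that $|V(z)-p(z)|\lesssim|z|^\theta$ for $z\in\half$ near $0$.
\end{lem}

\begin{proof}
Let $J_k=(\p_x^\alpha u)_{|\alpha|\le k}$. Differentiating $u=u_{in}-\int_0^tF(t',x,V)\,dt'$ in $x$, we see that for $k\le m$ the map $J_k$ is $C^1$, and that its first derivatives are smooth functions of $(z,J_{k+1})$. By the chain rule, $V=J_1$ is $C^m$, and its derivatives of order $m$ are smooth functions of $(z,J_{m+1})$. Let $p$ be the Taylor polynomial of $V$ of degree $m$ at $0$. By Taylor's formula, it suffices to prove
\[
|J_{m+1}(z)-J_{m+1}(0)|\lesssim|z|^\mu .
\]
As $J_{m+1}$ is $\mu$-H\"older in $x$, we may take $z=(t,0)$. As $J_m$ is $C^1$, we need only consider the components $\p_jf$, where $f$ is a component of $J_m$.

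Both $\p_tf$ and $\p_jf$ are $\mu$-H\"older in $x$, uniformly in $t$. With $e_j$ the $j$-th basis vector of $\R^d$, let
\[
\Delta=f(t,te_j)-f(t,0)-f(0,te_j)+f(0,0).
\]
Integrating $\p_tf$ in time gives $\Delta=O(t^{1+\mu})$. Integrating $\p_jf$ in $x_j$ gives
\[
\Delta=t\big(\p_jf(t,0)-\p_jf(0,0)\big)+O(t^{1+\mu}).
\]
Hence $\p_jf(t,0)-\p_jf(0,0)=O(t^\mu)$.
\end{proof}

\subsection{Linearization and localization}

By Lemma~\ref{lem:taylor}, we have $p(0)=(u^0,v^0)$ and, near the origin,
\[
F(z,V)=F(z,p)+\p_VF(z,p)(V-p)+O(|z|^{2\theta}).
\]
The matrix $\p_VF(z,p)$ and the vector $\p_VF(z,p)p-F(z,p)$ are smooth functions of $z$. Let $n$ be the integer such that
\[
n-1\le2\theta<n,
\]
and replace these two functions by their Taylor polynomials of degree $n-1$. Since $V$ is bounded, the error is $O(|z|^n)$. The equation becomes $Lu=g+O(|z|^{2\theta})$ near $0$, with
\[
L=\p_t+\sum_{1\le j\le d}A_j(z)\p_j+A_0(z),\qquad \sum_{1\le j\le d}\xi_jA_j(0)=A(\xi),
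\]
where $g,A_0,\dots,A_d$ are polynomials of degree at most $n-1$.

Let $w$ be the product of $u$ with a smooth cut-off that has small support and equals $1$ near $z=0$. Then $w$ is $C^1$ on $\half$, with compact support. Let $q$ be the Taylor polynomial of $h$ of degree $\lfloor\beta\rfloor+1$ at $0$. We have the global bounds
\begin{align}
|Lw(z)-g(z)|&\lesssim|z|^{2\theta}, && z\in\half,\label{eq:source}\\
\big|w(0,x)-q(x)-|x|^\beta b\big|&\lesssim|x|^{\beta+1}, && x\in\R^d.\label{eq:trace}
\end{align}
Near the origin, they hold because $w=u$. Away from it, they hold because $w$ and $Lw$ are bounded, $\deg g\le2\theta$ and $\deg q\le\beta+1$. The rest of the proof shows that \eqref{eq:source} and \eqref{eq:trace} are incompatible.

\subsection{Rescaling and duality}

For $0<\e\le1$, let
\[
M^\e\phi:=\p_t\phi+\sum_{1\le j\le d}\p_j\big(A_j(\e z)^T\phi\big)-\e A_0(\e z)^T\phi .
\]
Up to sign, this is the transpose of $L$ at scale $\e$. For any smooth $\CC^N$-valued $\phi$, an integration by parts gives
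\begin{equation}\label{eq:green}
-\int_{\R^d}w(0,\e x)\cdot\phi(0,x)\,dx
=\e\int_{\half}(Lw)(\e z)\cdot\phi\,dz+\int_{\half}w(\e z)\cdot M^\e\phi\,dz .
\end{equation}
Since the $A_j$ are polynomials of degree at most $n-1$, we can write
\begin{equation}\label{eq:M}
M^\e=\sum_{0\le k\le n}\e^kM_k,\qquad M_0=\p_t+\sum_{1\le j\le d}A_j(0)^T\p_j,
\end{equation}
where the $M_k$ are differential operators with polynomial coefficients, independent of $\e$.

\subsection{The space of test functions}

Choose $\gamma$ with $0<\gamma<-\im\lambda$ such that no eigenvalue of $A(\xi^0)$ has imaginary part $-\gamma$. By continuity of the spectrum, the same is true of $A(\xi)$ for all $\xi$ in a small closed ball $K$ with center $\xi^0$, with $0\notin K$. With $\mathcal S$ the Schwartz class, define
\[
\E:=\Big\{\phi\ :\quad e^{\gamma t}\phi\in\mathcal S(\R^{1+d};\CC^N),\quad \hat\phi(t,\xi)=0\ \text{ for }\xi\notin K\Big\}.
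\]
The space $\E$ is stable under differentiation and under multiplication by polynomials, hence under each $M_k$. Its elements are defined for all $t\in\R$ and decay rapidly on $\half$. Since $0\notin K$, all their moments in $x$ vanish:
\begin{equation}\label{eq:moments}
\int_{\R^d}x^\alpha\phi(t,x)\,dx=0\qquad\text{for all $\phi\in\E$, all $\alpha$ and all $t$.}
\end{equation}

\begin{lem}\label{lem:inverse}
The operator $M_0:\E\to\E$ is bijective.
\end{lem}

\begin{proof}
Taking the Fourier transform of $e^{\gamma t}\phi$ in all variables identifies $\E$ with the space of Schwartz functions of $(\tau,\xi)$ supported in $\R\times K$. It turns $M_0$ into multiplication by the matrix
\[
S(\tau,\xi)=i\big((\tau+i\gamma)\,\mathrm{Id}+A(\xi)^T\big).
\]
By the choice of $\gamma$ and $K$, this matrix is invertible on $\R\times K$. Its inverse is bounded there, being continuous and $O(1/|\tau|)$ for large $|\tau|$. Since $S$ is affine, each derivative of $S^{-1}$ is a sum of products of $S^{-1}$ and constant matrices, so it is bounded too. Thus multiplication by $S^{-1}$ preserves the Schwartz functions supported in $\R\times K$.
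\end{proof}

\subsection{The leading test function}

This is the step that uses the eigenvalue $\lambda$. We apply $M_0^{-1}$ to a source supported in negative times.

\begin{lem}\label{lem:leading}
There is $\phi_0\in\E$ such that $M_0\phi_0=0$ on $\half$ and
\[
\kappa:=\int_{\R^d}|x|^\beta\,b\cdot\phi_0(0,x)\,dx\neq0 .
\]
\end{lem}

\begin{proof}
Take $a\in C_c^\infty((-\infty,0))$ with integral $1$, and $\rho\in C_c^\infty(\R^d)$ supported in $K$ with $\rho(\xi^0)=1$. By Lemma~\ref{lem:inverse}, there is $\phi\in\E$ such that
\[
\widehat{M_0\phi}=\p_t\hat\phi+iA(\xi)^T\hat\phi=e^{-i\lambda t}a(t)\rho(\xi)\,\bar r .
\]
In particular $M_0\phi=0$ on $\half$. Let $y_1(t)=r\cdot\hat\phi(t,\xi^0)$ and $y_2(t)=\bar r\cdot\hat\phi(t,\xi^0)$. Both are $O(e^{-\gamma t})$ on $\R$. Since $A(\xi^0)r=\lambda r$ and $A(\xi^0)\bar r=\bar\lambda\bar r$, we have
\[
\big(e^{i\lambda t}y_1\big)'=|r|^2a(t)\quad\text{for }t\in\R,\qquad\quad
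\big(e^{i\bar\lambda t}y_2\big)'=0\quad\text{for }t\ge0 .
\]
Because $0<\gamma<-\im\lambda$, the function $e^{i\lambda t}y_1$ tends to $0$ as $t\to-\infty$, and $e^{i\bar\lambda t}y_2$ tends to $0$ as $t\to+\infty$. Hence $y_1(0)=|r|^2$ and $y_2(0)=0$. As $b=(r+\bar r)/2$, the function
\[
\omega(\xi):=b\cdot\hat\phi(0,\xi),
\]
which is smooth and supported in $K$, satisfies $\omega(\xi^0)=|r|^2/2\neq0$.

Define $\phi_0$ by $\hat\phi_0(t,\xi)=\overline{\omega(\xi)}\,\hat\phi(t,\xi)$. Then $\phi_0\in\E$, we still have $M_0\phi_0=0$ on $\half$, and $b\cdot\hat\phi_0(0,\xi)=|\omega(\xi)|^2$. By Lemma~\ref{lem:power}(i),
\[
\kappa=c\int_K|\xi|^{-d-\beta}|\omega(\xi)|^2\,d\xi\neq0 .\qedhere
\]
\end{proof}

\subsection{Correctors and conclusion}

Using Lemma~\ref{lem:inverse}, define $\phi_1,\dots,\phi_n\in\E$ by induction, and then $\phi^\e\in\E$:
\[
\phi_k:=-M_0^{-1}\sum_{1\le\ell\le k}M_\ell\,\phi_{k-\ell},\qquad\quad
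\phi^\e:=\sum_{0\le k\le n}\e^k\phi_k .
\]
The $\phi_k$ do not depend on $\e$. By \eqref{eq:M}, the function $M^\e\phi^\e$ is a polynomial in $\e$ with coefficients in $\E$. The coefficients of $\e,\dots,\e^n$ vanish by construction, and the constant coefficient $M_0\phi_0$ vanishes on $\half$.

We now take $\phi=\phi^\e$ in \eqref{eq:green} and estimate the three terms.

\smallskip

\noindent$\bullet$ Since $w$ is bounded and $\|M^\e\phi^\e\|_{L^1(\half)}=O(\e^{n+1})$,
\[
\int_{\half}w(\e z)\cdot M^\e\phi^\e\,dz=O(\e^{n+1})=O(\e^{1+2\theta}).
\]

\noindent$\bullet$ By \eqref{eq:moments}, the polynomial $g(\e z)$ integrates to zero against $\phi^\e$. So \eqref{eq:source} gives
\[
\Big|\,\e\int_{\half}(Lw)(\e z)\cdot\phi^\e\,dz\,\Big|
\lesssim\e^{1+2\theta}\int_{\half}|z|^{2\theta}|\phi^\e|\,dz\lesssim\e^{1+2\theta}.
\]

\noindent$\bullet$ Likewise, $q(\e x)$ integrates to zero against $\phi^\e(0,\cdot)$. So \eqref{eq:trace} gives
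\[
\int_{\R^d}w(0,\e x)\cdot\phi^\e(0,x)\,dx=\kappa\,\e^\beta+O(\e^{\beta+1}).
\]

Therefore $|\kappa|\lesssim\e+\e^{1+2\theta-\beta}$. Since $\beta<1+2\theta$, letting $\e\to0$ gives $\kappa=0$. This contradicts Lemma~\ref{lem:leading} and proves Theorem~\ref{th:point}.\qed

\section{Sobolev solutions: proof of Theorem \ref{th:main}}\label{sec:sobolev}

Again take $x^0=0$. The hypotheses on $s$ and $\sigma$ give $1<\sigma-d/2<1+2(s-1-d/2)$. We can therefore choose non-integers $\theta$ and $\beta$ with
\[
0<\theta<s-1-d/2,\qquad 1<\sigma-d/2<\beta<1+2\theta .
\]
Let $\chi\in C_c^\infty(\R^d;\R)$ equal $1$ near $0$, let $b$ be as in Theorem~\ref{th:point}, and set
\[
u_{in}(x):=\chi(x)\Big(u^0+\sum_{1\le j\le d}x_jv^0_j+|x|^\beta b\Big).
\]
By Lemma~\ref{lem:power}(ii), $u_{in}\in H^\sigma(\R^d)$.

Suppose that $u\in C^0([0,T],H^s(B))$ solves \eqref{eq:ivp}. Since $s-d/2>1+\theta$, the Sobolev embedding gives $u\in C^0([0,T],C^{1+\theta}(\bar B))$. After shrinking $T$ and $B$, the point $(t,x,u,\p_xu)$ stays in the region where $F$ is smooth, and the equation shows that $\p_tu$ is continuous. Thus $u$ is a local solution of class $C^{1+\theta}_x$, which Theorem~\ref{th:point} excludes.\qed

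\appendix

\section{Powers of the distance to the origin}

We used two standard facts about $|x|^\beta$, and include their proofs.

\begin{lem}\label{lem:power}
Let $\beta>0$ be a non-integer.
\begin{itemize}
\item[\rm(i)] There is $c\neq0$ such that, whenever $\hat\varphi\in C_c^\infty(\R^d\setminus\{0\})$,
\[
\int_{\R^d}|x|^\beta\varphi(x)\,dx=c\int_{\R^d}|\xi|^{-d-\beta}\hat\varphi(\xi)\,d\xi .
\]
\item[\rm(ii)] If $\chi\in C_c^\infty(\R^d)$ equals $1$ near $0$, then $\chi\,|x|^\beta\in H^\sigma(\R^d)$ for $0\le\sigma<\beta+d/2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The Fourier transform of the tempered distribution $|x|^\beta$ is invariant under the orthogonal group and homogeneous of degree $-d-\beta$. Away from the origin it is therefore a constant multiple of $|\xi|^{-d-\beta}$. If the constant were zero, the transform would be supported at the origin and $|x|^\beta$ would be a polynomial, which it is not.

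(ii) The function $\psi(x)=(\chi(x)-\chi(2x))|x|^\beta$ belongs to $C_c^\infty(\R^d)$, and
\[
\chi(x)|x|^\beta=\sum_{k\ge0}2^{-k\beta}\psi(2^kx).
\]
Since $\|\psi(2^k\cdot)\|_{H^\sigma}\le2^{k(\sigma-d/2)}\|\psi\|_{H^\sigma}$, the series converges in $H^\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S.~Agmon and L.~Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. 16 (1963), 121--239.

\bibitem{Bo} J.-M.~Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) 14 (1981), 209--246.

\bibitem{CZ} A.~P.~Calder\'on and A.~Zygmund, \emph{Local properties of solutions of elliptic partial differential equations}, Studia Math. 20 (1961), 171--225.

\bibitem{Ho} L.~H\"ormander, \emph{Differential equations without solutions}, Math. Ann. 140 (1960), 169--173.

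\bibitem{IP} V.~Ya.~Ivrii and V.~M.~Petkov, \emph{Necessary conditions for the Cauchy problem for non-strictly hyperbolic equations to be well-posed}, Russian Math. Surveys 29 (1974), no.~5, 1--70.

\bibitem{Ja} S.~Jaffard, \emph{Pointwise smoothness, two-microlocalization and wavelet coefficients}, Publ. Mat. 35 (1991), 155--168.

\bibitem{Lax} P.~D.~Lax, \emph{Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. 24 (1957), 627--646.

\bibitem{LMX} N.~Lerner, Y.~Morimoto and C.-J.~Xu, \emph{Instability of the Cauchy-Kovalevskaya solution for a class of nonlinear systems}, Amer. J. Math. 132 (2010), 99--123.

\bibitem{LNT} N.~Lerner, T.~Nguyen and B.~Texier, \emph{The onset of instability in first-order systems}, J. Eur. Math. Soc. 20 (2018), 1303--1373.

\bibitem{Me} G.~M\'etivier, \emph{Remarks on the well-posedness of the nonlinear Cauchy problem}, Contemp. Math. 368, Amer. Math. Soc., 2005, 337--356; arXiv:math/0611441.

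\bibitem{Mi} S.~Mizohata, \emph{Some remarks on the Cauchy problem}, J. Math. Kyoto Univ. 1 (1961), 109--127.

\bibitem{NT} K.~Ndoumajoud and B.~Texier, \emph{On M\'etivier's Lax-Mizohata theorem and extensions to weak defects of hyperbolicity. Part one}, arXiv:2012.08222 (2020).

\bibitem{ST} M.~Sabl\'e-Tougeron, \emph{R\'egularit\'e microlocale pour des probl\`emes aux limites non lin\'eaires}, Ann. Inst. Fourier 36 (1986), no.~1, 39--82.

\end{thebibliography}

\end{document}
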